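\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}

\title{Permutations with few consecutive sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the least number, $g(n)$, of distinct sums of consecutive terms in a permutation of $1,2,\ldots,n$. Konieczny showed that $g(n)\geq cn^{3/2}$ and asked whether $g(n)=n^{2-o(1)}$. We answer this question in the negative: for every $n$ we construct a permutation with $O(n^{1.779})$ consecutive sums. We also prove that $g(n)=n^{\gamma+o(1)}$, where the constant $\gamma$ is given by an extremal problem on difference sets in the plane.
\end{abstract}

\section{Introduction}

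For a sequence of numbers, $a=(a_1,\ldots,a_n)$, the set of its {\em consecutive sums} is
\[
S(a)=\{a_i+a_{i+1}+\ldots+a_j : 1\leq i\leq j\leq n\}.
\]
Let $g(n)$ be the minimum of $|S(a)|$ over all permutations $a$ of $1,2,\ldots,n$.

Erd\H{o}s and Harzheim observed that the identity permutation has $o(n^2)$ consecutive sums, and Erd\H{o}s \cite{Er} asked whether every permutation does. The answer is no, by results of Hegyv\'ari \cite{He} and Konieczny \cite{Ko}, and the latter showed that even a random permutation has quadratically many. He then turned to the minimum. As explained in \cite{Ko}, Ford's work on the multiplication table \cite{Fo} gives
\begin{equation}\label{ford}
g(n)\leq |S(1,2,\ldots,n)|=\frac{n^2}{(\log n)^{0.086\ldots+o(1)}}.
\end{equation}
We know of no earlier upper bound of smaller order.

The problem can be stated in terms of difference sets. Write $s_i=a_1+\ldots+a_i$ and $A=\{0=s_0,s_1,\ldots,s_n\}$. Then $|A-A|=2|S(a)|+1$, and $A$ has {\em distinct consecutive differences}, i.e.\ no two of the numbers $s_i-s_{i-1}$ are equal. Konieczny's lower bound, $g(n)\geq cn^{3/2}$, is therefore a case of the following theorem of Ruzsa, Shakan, Solymosi, and Szemer\'edi (see also \cite{So}).

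\begin{theorem}[\cite{RSSS}]\label{known}
There is a constant $c>0$ such that $|A+B|\geq c|A||B|^{1/2}$ for all finite sets $A,B\subset\mathbb{R}$, provided that $A$ has distinct consecutive differences.
\end{theorem}

The distance between the two bounds leads to the questions below. The first two come from \cite{Ko}; see also the remarks on Problem 34 in Bloom's collection of Erd\H{o}s problems \cite{Bl}.

\begin{enumerate}
\item Is the identity permutation optimal up to a constant factor?
\item Is it at least true that $g(n)=n^{2-o(1)}$?
\item Does $\log g(n)/\log n$ converge?
\item Does every set $A$ with distinct consecutive differences satisfy $|A-A|\geq|A|^{2-o(1)}$?
\end{enumerate}

Our main result answers all four.

\begin{theorem}\label{main}
There is a constant $\gamma$ with
\[
\frac32\leq\gamma\leq\frac{\log 40.4}{\log 8}=1.7787\ldots
\]
such that $g(n)=n^{\gamma+o(1)}$. In particular, for every $n$ there is a permutation of $1,2,\ldots,n$ with $O(n^{1.779})$ distinct consecutive sums.
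\end{theorem}

In the order of the questions, the answers are as follows.

\begin{enumerate}
\item No. The bound (\ref{ford}) is too large by a factor of at least $n^{0.22}$ when $n$ is large.
\item No.
\item Yes. The limit is described in Definition \ref{ladder}. We do not determine its value, and we do not know whether it exceeds $3/2$.
\item No, not even if the consecutive differences are exactly $1,2,\ldots,|A|-1$ in some order.
\end{enumerate}

Our starting point is a construction of Ruzsa and Solymosi \cite{RS}, who found sets with distinct consecutive differences and $|A+A|=O(|A|^{2-c})$. They repeat one finite configuration in every digit, so that a constant saving becomes a power saving, and they traverse the product recursively, block by block, so that no step is repeated. We use the same plan. Their saving comes from a set with fewer sums than differences, which gives nothing for $A-A$. Ours comes from planar sets having many differences on one vertical line and few on a typical one. We also have to arrange that the steps fill an interval exactly.

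For related work on consecutive sums of increasing sequences, or equivalently on differences of convex sets, see \cite{Be}, \cite{CDW}, and \cite{HPT}.

\section{Lower bounds}

\subsection{Counting arcs}

For completeness we first prove the known lower bound. The argument is that of \cite{RSSS}, applied to the graph drawn in \cite{RS}.

\begin{claim}\label{arcs}
For every $n$ we have $g(n)\geq n^{3/2}/\sqrt8$.
\end{claim}

\begin{proof}
Let $A=\{s_0,\ldots,s_n\}$ come from a permutation with $g=g(n)$ consecutive sums. The points of $A-A$ determine $2g$ bounded segments on the line. Join $s_{i-1}-s_j$ to $s_i-s_j$ by an arc, for $1\leq i\leq n$ and $0\leq j\leq n$. The endpoints of an arc determine $i$, and then $j$, so there are $n(n+1)$ different arcs.

Call the number of segments under an arc its span. At most $2g$ arcs have the same span, so the $h$-th smallest span is at least $h/(2g)$. For a fixed $j$ the spans add up to at most $2g$. Hence
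\[
\frac{n^2(n+1)^2}{4g}\leq 2g(n+1),
\]
and the claim follows.
\end{proof}

\subsection{From permutations to ladders}

A {\em rung} is an ordered pair of points $(x,p),(x,q)\in\Z^2$. Its {\em position} is $x$ and its {\em length} is $q-p$, which may be any integer.

\begin{definition}\label{ladder}
A ladder of size $r$ is a set of $r$ rungs with distinct positions and distinct lengths. If $U$ is the set of the first points of the rungs and $V$ is the set of the second points, then the cost of the ladder is
\[
D=\max\{|U-U|,\ |V-U|,\ |V-V|\}.
\]
We define $\gamma$ as the infimum of $\log D/\log r$ over all ladders of size $r\geq2$.
\end{definition}

The set $V-U$ meets at least $r$ vertical lines, and it has $r$ points on the line $x=0$. The question is whether this forces about $r^2$ differences. We will see that it is equivalent to our problem. One direction is easy.

\begin{claim}\label{lower}
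Let $A$ be a finite set of integers and let $T>0$. If the consecutive differences of $A$ take $r\geq2$ different values in the interval $(T,2T]$, then $6|A-A|\geq r^\gamma$. In particular, for $n\geq3$,
\[
12g(n)+6\geq (n/2)^\gamma.
\]
\end{claim}

\begin{proof}
For each of the $r$ values choose neighbouring elements $p_i<q_i$ of $A$ with this difference, and put $x_i=\lfloor p_i/T\rfloor$. Any two of the $p_i$ are more than $T$ apart, so the rungs $(x_i,p_i),(x_i,q_i)$ form a ladder. The difference of a point of the $i$-th rung and a point of the $j$-th rung is $(x_i-x_j,d)$, where $d\in A-A$ and $|d-(p_i-p_j)|\leq2T$. Thus $|x_i-x_j-d/T|<3$, and every $d$ occurs with at most six first coordinates. So the cost is at most $6|A-A|$. For the partial sums of a permutation take $T=n/2$ and $r=\lceil n/2\rceil$.
\end{proof}

\section{Constructions}

A ladder of size $m$ is called {\em full} if both its set of positions and its set of lengths are $\{0,1,\ldots,m-1\}$. We first build permutations from a full ladder. Then we show that any ladder can be replaced by a full one with a logarithmic loss. Finally we construct ladders of small cost.

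\subsection{From a full ladder to permutations}

\begin{theorem}\label{digits}
If there is a full ladder of size $m\geq2$ and cost $D$, then
\[
g(n)=O\left(n^{\log D/\log m}\log^4n\right),
\]
where the implied constant depends only on the ladder.
\end{theorem}

\begin{proof}
Let $I=\{0,\ldots,m-1\}$, and let the rungs be $(i,p(i)),(i,q(i))$ for $i\in I$. Then $\varphi=q-p$ is a permutation of $I$.

First we repeat the ladder in every digit. Let $k\geq0$ and $N=m^k$. For an integer $0\leq y<N$ with base $m$ expansion $y=\sum_{j<k}y_jm^j$, put
\[
P(y)=\sum_{j<k}p(y_j)m^j,\qquad Q(y)=\sum_{j<k}q(y_j)m^j,\qquad \Phi(y)=Q(y)-P(y).
\]
Let $U_k$ and $V_k$ be the graphs of $P$ and $Q$. The elements of $V_k-U_k$ have the form $\sum_{j<k}m^jw_j$ with $w_j\in V-U$, and similarly for the other differences. Hence the set $W_k=U_k\cup V_k$ satisfies
\begin{equation}\label{power}
|W_k-W_k|\leq4D^k.
\end{equation}

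We would like to walk through the points $(0,P(0)),(0,Q(0)),(1,P(1)),\ldots$ in this order. The vertical steps, $\Phi(y)$, take each of the values $0,\ldots,N-1$ once, but the other steps may repeat. To correct this we will go up and down several times at each $y$, with modified steps.

Put $p(m)=p(0)$. The integer vector $(p(i+1)-p(i))_{i\in I}$ has coordinate sum zero, so it is a sum of differences $e_i-e_{i'}$ of distinct unit vectors. Such a difference equals $\alpha-\beta$, where $\alpha$ is a permutation of $I$ with $\alpha(i)=1$ and $\alpha(i')=0$, and $\beta$ is obtained by exchanging these two values. Therefore there are permutations $\alpha_1,\beta_1,\ldots,\alpha_t,\beta_t$ of $I$, with $t\geq1$, such that
\begin{equation}\label{decomp}
p(i+1)-p(i)=\sum_{l=1}^t\big(\alpha_l(i)-\beta_l(i)\big)\qquad(i\in I).
\end{equation}
(If $p$ is constant, take $t=1$ and $\alpha_1=\beta_1$.)

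We say that a place $j<k$ is {\em active} in $y$ if $y_0=\ldots=y_{j-1}=m-1$. In particular, place $0$ is active. Let $y^+$ be $y+1$ reduced modulo $N$. It is obtained from $y$ by adding $1$ modulo $m$ to each active digit. For a permutation $\alpha$ of $I$ define
\[
\Phi_\alpha(y)=\sum_{j\text{ active}}\alpha(y_j)m^j+\sum_{j\text{ not active}}\varphi(y_j)m^j.
\]
These functions have three properties.

\begin{itemize}
\item $\Phi_\alpha$ is a permutation of $\{0,\ldots,N-1\}$. Indeed, once $y_0,\ldots,y_{j-1}$ are known, we know whether $j$ is active, and then we can read $y_j$ from the $j$-th digit of $\Phi_\alpha(y)$.

\item $\Phi_\alpha(y)-\Phi(y)$ depends only on $\alpha$ and on the string of active digits of $y$. There are at most $mk+1$ such strings.

\item By (\ref{decomp}), applied in every active place,
\begin{equation}\label{tele}
\sum_{l=1}^t\big(\Phi_{\alpha_l}(y)-\Phi_{\beta_l}(y)\big)=P(y^+)-P(y).
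\end{equation}
\end{itemize}

Now we define a {\em block} of order $k$. Let $b\geq0$ be an integer with $b+tN\leq n/2$, and put $b_l=b+(l-1)N+1$. Running through $y=0,\ldots,N-1$, and for each $y$ through $l=1,\ldots,t$, write down the two terms
\[
b_l+\Phi_{\alpha_l}(y),\qquad n+1-b_l-\Phi_{\beta_l}(y).
\]
(Small and large terms alternate, as in the permutation $1,n,2,n-1,\ldots$ used in \cite{Ko} to get many sums.) By the first property, the block lists each of the numbers $z$ and $n+1-z$, for $b<z\leq b+tN$, exactly once.

We locate the partial sums of the block using the linear map $\lambda(x,z)=t(n+1)x+z$. By (\ref{tele}), the sum of the first $2ty+2l$ terms, where $0\leq y<N$ and $0\leq l\leq t$, is
\[
\lambda(y,P(y))+\Big[l(n+1)-P(0)+\sum_{h=1}^{l}\big(\Phi_{\alpha_h}(y)-\Phi_{\beta_h}(y)\big)\Big].
\]
If $l<t$, then adding the next term replaces $\lambda(y,P(y))$ by $\lambda(y,Q(y))$ and adds $b_{l+1}+\Phi_{\alpha_{l+1}}(y)-\Phi(y)$ to the bracket. By the second property the brackets take $O(k+1)$ values. So the partial sums of the block are covered by $O(k+1)$ translates of $\lambda(W_k)$.

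To get a permutation of $1,\ldots,n$, use the base $m$ expansion of $\lfloor n/(2t)\rfloor$ to cut the interval $1,\ldots,t\lfloor n/(2t)\rfloor$ into $O(\log n)$ intervals with lengths of the form $tm^k$. Here $k\leq K=\lfloor\log_mn\rfloor$. Write the corresponding blocks one after the other. Fewer than $2t$ numbers are left, and we put them at the end.

For $k\leq K$ the sets $U_k$ and $V_k$ lie in translates of $U_K$ and $V_K$, respectively. Therefore the set $A$ of all partial sums is covered by $O(\log^2n)$ translates of $\lambda(W_K)$. From (\ref{power}) we get $|A-A|=O(D^K\log^4n)$, and $D^K\leq n^{\log D/\log m}$.
\end{proof}

A very small ladder is already enough for a power saving. Let $m=4$, and
\[
p=(0,0,1,0),\qquad q=(1,2,1,3),\qquad\varphi=(1,2,0,3).
\]
On the lines $x=-3,\ldots,3$ the set $V-U$ has $1,2,1,4,2,2,1$ points, which is $13$ in total. A set of four points has at most $13$ differences, so the cost is $13$, and the exponent in Theorem \ref{digits} is $\log13/\log4<1.851$. One can take $t=1$, $\alpha_1=(2,1,0,3)$ and $\beta_1=(2,0,1,3)$. For $n=32$ this gives the permutation
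\begin{gather*}
7,26,6,28,5,27,12,21,\quad 11,22,10,24,9,23,8,29,\\
3,30,2,32,1,31,4,25,\quad 15,18,14,20,13,19,16,17.
\end{gather*}

\subsection{Making a ladder full}

\begin{theorem}\label{full}
If there is a ladder of size $r\geq2$ and cost $D$, then there is a full ladder of size $6r$ and cost $O(D\log^8r)$. The implied constant is absolute.
\end{theorem}

We need a lemma on matchings. We regard an element of $\Z_m^2$ as an edge between a left and a right copy of $\Z_m$.

\begin{lemma}\label{hall}
Let $m\geq12$, and let $H\subset\Z_m^2$ be a matching with at least $m/12$ edges. Then there is a set $F\subset\Z_m^2$ of size $O(\log^4m)$ such that $H+F$ contains a perfect matching.
\end{lemma}

\begin{proof}
Put $k=\lceil\log_2m\rceil$, $\delta=|H|/m$, $\eta=1/(5k)$ and $T=3600k^3$. Consider the multigraph formed by $T$ independent, uniformly random translates of $H$. Every degree has binomial distribution with parameters $T$ and $\delta$. By Hoeffding's inequality \cite{Ho}, it differs from $\delta T$ by more than $\eta\delta T$ with probability at most $2\exp(-2\eta^2\delta^2T)\leq2e^{-2k}$. Since $4me^{-2k}<1$, we can fix the translates so that the ratio of any two degrees is at most
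\[
\frac{1+\eta}{1-\eta}\leq\kappa,\qquad\text{where }\kappa=1+\frac1{2k}.
\]
Let $F_0$ be the set of the translation vectors. If $Y$ is a set of left vertices and $R$ is its neighbourhood in $H+F_0$, then counting the edges at $Y$, and the edges at the right vertices outside $R$, gives
\begin{equation}\label{almost}
|Y|\leq\kappa|R|,\qquad m-|R|\leq\kappa(m-|Y|).
\end{equation}

We remove the factor $\kappa$ by a subadditivity argument going back to Erd\H{o}s and Heilbronn \cite{EH}. The function $f(z)=|(R+z)\setminus R|$ on $\Z_m$ satisfies $f(z+z')\leq f(z)+f(z')$, and its average is $|R|(m-|R|)/m$. Every residue is a sum of $k$ elements of $J=\{0,1,2,4,\ldots,2^{k-1}\}$. Hence
\[
|R+J|\geq|R|+\frac{|R|(m-|R|)}{km}.
\]
If $|R|\leq m/2$, then by (\ref{almost}) we have $|R+J|\geq\kappa|R|\geq|Y|$. If $|R|>m/2$, then
\[
m-|R+J|\leq\Big(1-\frac1{2k}\Big)(m-|R|)\leq m-|Y|.
\]
Let $F=F_0+(\{0\}\times J)$. The neighbourhood of $Y$ in $H+F$ is $R+J$, so Hall's theorem gives a perfect matching. Finally, $|F|\leq T(k+1)$.
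\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $m=6r$. We move the ladder to $\Z_m^2$ by a random dilation followed by rounding, a standard device in the spirit of Ruzsa's modelling lemma \cite{Ru}. Choose $\theta,\theta'$ uniformly from $[0,1]$, and map
\[
(x,z)\mapsto(\lfloor m\theta x\rfloor,\lfloor m\theta'z\rfloor)\pmod m.
\]
Positions and lengths of the images are understood modulo $m$.

Take two rungs whose positions differ by $d\neq0$ and whose lengths differ by $d'\neq0$. Their images can have the same position only if $\theta d$ is within $1/m$ of an integer, and the same length only if $\theta'd'$ is within $2/m$ of an integer. These events have probabilities $2/m$ and $4/m$. So for some $\theta,\theta'$ at most $\binom r2\cdot6/m<r/2$ pairs collide. Deleting one rung from each such pair, we keep at least $r/2$ rungs in $\Z_m^2$ with distinct positions and distinct lengths.

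Let $U'$ and $V'$ be the sets of their first and second points. For real $\xi,\xi'$ the number $\lfloor \xi\rfloor-\lfloor \xi'\rfloor-\lfloor \xi-\xi'\rfloor$ is $0$ or $1$. Thus each of $U'-U'$, $V'-U'$ and $V'-V'$ has at most $4D$ elements.

The pairs (position, length) of these rungs form a matching $H$ with at least $m/12$ edges. Take $F$ and a perfect matching from Lemma \ref{hall}. Every edge of the perfect matching can be written as $(x+a,q-p+b)$, where $(x,p),(x,q)$ is one of our rungs and $(a,b)\in F$. Fix one such representation, and assign to the edge the rung
\[
(x+a,p),\ (x+a,q+b).
\]
Among the $m$ new rungs every residue occurs once as a position and once as a length. Their first points lie in at most $|F|$ translates of $U'$, and their second points in at most $|F|$ translates of $V'$. So each of the three difference sets has at most $4D|F|^2$ elements.

Lift the new rungs to $\Z^2$ so that the position, the second coordinate of the first point, and the length all lie in $[0,m)$. We get a full ladder. The differences of its points lie in $(-m,m)\times(-2m,2m)$, where an element of $\Z_m^2$ has at most $8$ representatives. Its cost is therefore at most $32D|F|^2=O(D\log^8r)$.
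\end{proof}

\subsection{Ladders of small cost}

For a finite set $c$ of nonnegative integers let
\[
B_c=\Big\{\sum_{j\in c}\omega_j16^j:\ \omega_j\in\{0,1,\ldots,15\}\Big\}.
\]
Note that $-B_c$ is a translate of $B_c$. Let $k\geq2$ be even, and let $\mathcal C$ be the family of the $k/2$-element subsets of $\{0,\ldots,k-1\}$. The complement of $c\in\mathcal C$ is denoted by $\bar c$.

The pairs $(c,\bar c)$ form the extremal system in Bollob\'as's two families theorem \cite{Bo}. They are useful here because $B_c+B_{\bar c}$ is a direct sum, of size $16^k$, while $B_c+B_{c'}$ is much smaller on average.

\begin{lemma}\label{count}
We have
\[
\sum_{c,c'\in\mathcal C}|B_c+B_{c'}|\leq10\cdot40.4^k.
\]
\end{lemma}

\begin{proof}
Let $c,c'$ be arbitrary subsets of $\{0,\ldots,j-1\}$. The set $B_c+B_{c'}$ lies in $[0,2\cdot16^j)$, so it meets each residue class modulo $16^j$ at most twice. Let $\rho$ be the number of classes it meets, and $\sigma$ the number of classes it meets twice. Its size is $\rho+\sigma$.

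Now add the element $j$ to exactly $\tau$ of the two sets, where $\tau\in\{0,1,2\}$. This adds $16^j\cdot\{0,\ldots,15\tau\}$ to the sumset. Its part in a class which was met once, or twice, becomes an arithmetic progression with difference $16^j$ and with $15\tau+1$, or $15\tau+2$, terms, respectively. So the corresponding pair of numbers for the modulus $16^{j+1}$ is
\[
(\rho+\sigma,\,0)\ \text{ if }\tau=0,\qquad
(16\rho,\,\sigma)\ \text{ if }\tau=1,\qquad
(16\rho,\,15\rho+\sigma)\ \text{ if }\tau=2.
\]

Let $\rho_j$ and $\sigma_j$ be the sums of $\rho$ and $\sigma$ over all ordered pairs of subsets $c,c'$ of $\{0,\ldots,j-1\}$, taken with the weights $4^{j-|c|-|c'|}$. The three cases occur in $1,2,1$ ways, and they multiply the weight by $4,1,1/4$. Therefore $\rho_0=1$, $\sigma_0=0$, and
\[
\rho_{j+1}=40\rho_j+4\sigma_j,\qquad
\sigma_{j+1}=\frac{15}4\rho_j+\frac94\sigma_j.
\]
It follows that
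\[
19\rho_{j+1}+2\sigma_{j+1}=767.5\rho_j+80.5\sigma_j\leq40.4\,(19\rho_j+2\sigma_j),
\]
and so $\rho_k+\sigma_k\leq\frac{19}2\cdot40.4^k$. For $j=k$ every pair $c,c'\in\mathcal C$ has weight $1$, which proves the lemma.
\end{proof}

\begin{theorem}\label{cheap}
For every even $k\geq2$ there is a ladder of size $\Omega(8^k/k^2)$ and cost at most $20\cdot40.4^k$. Consequently, $\gamma\leq\log40.4/\log8$.
\end{theorem}

\begin{proof}
The rungs will correspond to certain triples $(c,u,v)$ with $c\in\mathcal C$, $u\in B_c$ and $v\in B_{\bar c}$. We select them by a congruence.

Put $M=4^k$, so that $|B_c|=M$ for $c\in\mathcal C$. Consider the first $2M$ primes larger than $M$. By Chebyshev's estimate all of them are $O(kM)$. Two distinct elements of $B_c$ differ by less than $M^2$, so they are congruent modulo at most one of these primes. Hence for one of the primes, $\ell$, the sets $B_c$ with $c\in\mathcal C$ contain at most $|\mathcal C|M/4$ unordered congruent pairs in total.

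Let $B'_c\subset B_c$ contain one element from each class modulo $\ell$ which meets $B_c$, and put $d_c=M-|B'_c|$. Then $\sum_c d_c\leq|\mathcal C|M/4$, and so
\[
\sum_{c\in\mathcal C}|B'_c||B'_{\bar c}|\geq\sum_{c\in\mathcal C}(M^2-Md_c-Md_{\bar c})\geq\frac{|\mathcal C|M^2}2.
\]
For each $c$ choose a residue $z_c$ for which
\begin{equation}\label{cong}
u+v\equiv z_c\pmod\ell,\qquad u\in B'_c,\quad v\in B'_{\bar c}
\end{equation}
has at least $|B'_c||B'_{\bar c}|/\ell$ solutions. Since $|\mathcal C|\geq2^k/(k+1)$, the number of triples $(c,u,v)$ satisfying (\ref{cong}) is at least $|\mathcal C|M^2/(2\ell)=\Omega(8^k/k^2)$.

Number the members of $\mathcal C$ by distinct integers $\nu(c)$. To a triple satisfying (\ref{cong}) we assign the rung $(x,p),(x,q)$, where
\[
x=\nu(c)\ell+(u\bmod\ell),\qquad p=-u,\qquad q=\nu(c)16^k+v,
\]
and $u\bmod\ell$ is the least nonnegative residue. We call $c$ the label of the rung. The position determines $c$ and $u$, and then $v$ by (\ref{cong}). The length is $\nu(c)16^k+u+v$. As $u$ and $v$ use disjoint sets of places in base $16$, we have $0\leq u+v<16^k$, and the length also determines $c$, $u$ and $v$. So these rungs form a ladder.

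It remains to bound the cost. Fix one of the sets $U-U$, $V-U$, $V-V$, and consider its elements $(h,d)$ which come from two rungs with given labels, $c$ and $c'$. In the three cases $d$ lies in a fixed translate of
\[
B_c+B_{c'},\qquad B_{\bar c}+B_{c'},\qquad B_{\bar c}+B_{\overline{c'}},
\]
respectively. Every rung with label $c$ satisfies
\[
x+p\equiv0,\qquad x+q\equiv z_c+\nu(c)16^k\pmod\ell,
\]
so $h+d$ is fixed modulo $\ell$. Also, $|h-(\nu(c)-\nu(c'))\ell|<\ell$. Thus for each $d$ there are at most two values of $h$. Taking complements permutes $\mathcal C$, so summing over the labels shows that the cost is at most $2\sum_{c,c'\in\mathcal C}|B_c+B_{c'}|$. Lemma \ref{count} gives the stated bound, and the estimate for $\gamma$ follows as $k\to\infty$.
\end{proof}

The base $16$ was chosen as follows. In base $L$, each place contributes a factor $2\sqrt L$ to the size, and, if we ignore the carries, a factor $2L+2\sqrt L$ to the cost. The ratio $\log(2L+2\sqrt L)/\log(2\sqrt L)$ is close to its minimum at $L=16$, where it is $\log40/\log8$. The carries raise $40$ only to about $40.4$, because most of them are absorbed by the next digit.

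\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take any ladder of size $r\geq2$ and cost $D$, and let $L$ be an integer larger than every difference between two of its positions or two of its lengths. Let $j\geq1$. For each sequence of $j$ rungs, with first points $u_i$ and second points $v_i$, form the rung
\[
\sum_{i<j}L^iu_i,\quad\sum_{i<j}L^iv_i.
\]
By the choice of $L$ we get a ladder of size $r^j$, and its cost is at most $D^j$. By Theorem \ref{full} there is a full ladder of size $6r^j$ and cost at most $Cj^8D^j$, where $C$ does not depend on $j$. Theorem \ref{digits} now gives
\[
\limsup_{n\to\infty}\frac{\log g(n)}{\log n}\leq\frac{\log(Cj^8D^j)}{\log(6r^j)}.
\]
As $j\to\infty$, the right hand side tends to $\log D/\log r$. The ladder was arbitrary, so the upper limit is at most $\gamma$. By Claim \ref{lower} the lower limit is at least $\gamma$. Hence $g(n)=n^{\gamma+o(1)}$, and the two bounds on $\gamma$ follow from Claim \ref{arcs} and Theorem \ref{cheap}.
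\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Beker, On a problem of Erd\H{o}s and Graham about consecutive sums in strictly increasing sequences, Bull. London Math. Soc. 56 (2024), 2749--2759.

\bibitem{Bl} T. F. Bloom, Erd\H{o}s Problem \#34, \texttt{https://www.erdosproblems.com/34}.

\bibitem{Bo} B. Bollob\'as, On generalized graphs, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.

\bibitem{CDW} A. Cushman, C. Demeter, and S. Wu, Near optimal three-fold additive energy bound for points on convex curves, arXiv:2608.12316.

\bibitem{Er} P. Erd\H{o}s, Problems and results on combinatorial number theory III, in: Number Theory Day, Lecture Notes in Math. 626, Springer, 1977, 43--72.

\bibitem{EH} P. Erd\H{o}s and H. Heilbronn, On the addition of residue classes mod $p$, Acta Arith. 9 (1964), 149--159.

\bibitem{Fo} K. Ford, The distribution of integers with a divisor in a given interval, Ann. of Math. 168 (2008), 367--433.

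\bibitem{He} N. Hegyv\'ari, On consecutive sums in sequences, Acta Math. Hungar. 48 (1986), 193--200.

\bibitem{HPT} N. Hegyv\'ari, P. P. Pach, and Q. Tang, Consecutive sums and reconstructing problems, arXiv:2611.30462.

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Ko} J. Konieczny, On consecutive sums in permutations, J. Comb. 12 (2021), 413--477.

\bibitem{Ru} I. Z. Ruzsa, Arithmetical progressions and the number of sums, Period. Math. Hungar. 25 (1992), 105--111.

\bibitem{RSSS} I. Ruzsa, G. Shakan, J. Solymosi, and E. Szemer\'edi, On distinct consecutive differences, arXiv:1910.02159.

\bibitem{RS} I. Ruzsa and J. Solymosi, Sumsets of semiconvex sets, arXiv:2008.08021.

\bibitem{So} J. Solymosi, On distinct consecutive differences, arXiv:math/0503069.

\end{thebibliography}

\end{document}
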